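\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\tomega}{\widetilde\omega}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hadamard multipliers for a fixed weight]{Hadamard multipliers on individual weighted Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mashreghi and Ransford determined the Hadamard multipliers common to all superharmonically weighted Dirichlet spaces, and asked for the multipliers of a single such space. We answer their question for every superharmonic weight, using a sequence of explicit finite matrices whose norms give the multiplier norm up to absolute constants. We identify the weights with the fewest multipliers, those with the most, and those for which Taylor series always converge in norm, and we compute a continuum of intermediate cases. We also show that, for a generic harmonic weight, the matrix condition cannot be replaced by a size condition in any system of coordinates.
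\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

\subsection{Weighted Dirichlet spaces}
Throughout, $\DD$ is the open unit disk, $\TT$ is its boundary, and $dA$ and $dm$ are area and arc length, normalized to have mass one. A \emph{superharmonic weight} is a positive superharmonic function $\omega\not\equiv\infty$ on $\DD$. The holomorphic functions $f$ on $\DD$ with
\[
\cD_\omega(f):=\int_\DD|f'|^2\,\omega\,dA<\infty
\]
form a Hilbert space $\cD_\omega$, with squared norm $|f(0)|^2+\cD_\omega(f)$. These spaces are due to Richter \cite{Ri91} for harmonic weights and to Aleman \cite{Al93} in general.

Each weight is represented by a finite positive measure $\mu$ on $\overline\DD$ (see \S\ref{S:background}). For example, the unit mass at $a\in\TT$ represents $P_a(z):=(1-|z|^2)/|a-z|^2$. Our results involve the potential of $\mu$ and the Berezin transform of $\omega$:
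\begin{align*}
V_\mu(z)&:=\int_{\overline\DD}\frac{d\mu(\zeta)}{|1-\overline\zeta z|^2}&&(z\in\overline\DD),\\
\tomega(z)&:=\int_\DD\frac{(1-|z|^2)^2}{|1-\overline zu|^4}\,\omega(u)\,dA(u)&&(z\in\DD).
\end{align*}
The potential may be infinite on $\TT$. If $\omega$ is harmonic, then $\tomega=\omega$.

\subsection{Hadamard multipliers}
For formal power series $h=\sum c_kz^k$ and $f=\sum a_kz^k$, put $h*f:=\sum c_ka_kz^k$. One calls $h$ a \emph{Hadamard multiplier} of $\cD_\omega$ if $h*\cD_\omega\subset\cD_\omega$. Let $\|h\|_\omega\in[0,\infty]$ be the least constant such that
\[
\cD_\omega(h*f)\le\|h\|_\omega^2\,\cD_\omega(f)\qquad(f\in\cD_\omega).
\]
By the closed graph theorem, $h$ is a multiplier exactly when $\|h\|_\omega<\infty$. The multipliers with $c_0=0$ form a Banach space $\cM_\omega$ under this norm. Testing on monomials gives $\sup_{k\ge1}|c_k|\le\|h\|_\omega$.

Let $T_h$ be the upper triangular matrix, indexed by $j,k\ge1$, whose $(j,k)$ entry is $c_k$ if $j=k$ and $c_k-c_{k-1}$ if $j<k$. Mashreghi and Ransford \cite[Theorem~1.1 and \S3]{MR19} proved that
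\begin{equation}\label{E:MR}
\|h\|_\omega\le\|T_h\|_{\ell^2\to\ell^2}=\|h\|_{P_1}
\end{equation}
for every superharmonic weight $\omega$. So $h$ is a multiplier of all the spaces $\cD_\omega$ at once if and only if $T_h$ is bounded. This theorem has since been developed in several directions.
\begin{itemize}
\item It has been applied to Ces\`aro means (Mashreghi, Paris\'e and Ransford \cite{MPR21}; Dellepiane, Mashreghi, Nasri and Verreault \cite{DMNV24}).
\item It has been extended to Dirichlet integrals of higher order (Ghara, Gupta and Reza \cite{GGR24}).
\item The boundedness of $T_h$ is now understood (Bellavita, Dellepiane and Stylogiannis \cite{BDS25}; see also \cite{Be87,BDS26}). It is equivalent to
\begin{equation}\label{E:BDS}
\sup_k|c_k|<\infty\quad\text{and}\quad\sum_{2^n\le k<2^{n+1}}|c_{k+1}-c_k|^2=O(2^{-n}).
\end{equation}
\end{itemize}

These criteria all describe the multipliers of a local Dirichlet space, or equivalently those common to all weights. For one fixed weight, they say only that $\cM_\omega$ lies between $\cM_{P_1}$ and $\ell^\infty$. In \cite[\S8, (4)]{MR19} it is asked whether $\cM_\omega$ can be characterized, and whether it can lie strictly between these extremes. We know of no earlier answer to either question, and we answer both here.

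\subsection{Statement of main results}
Let $\psi$ be the continuous function that vanishes outside $(\frac12,2)$, equals $1$ at $1$, and is affine on $[\frac12,1]$ and on $[1,2]$. For $n\ge0$, set
\[
W_n(z):=\sum_{k\ge1}\psi(k/2^n)z^k,\qquad h_n:=W_n*h,\qquad N:=2^{n+2},\qquad r_n:=1-\frac1N.
\]
The letter $N$ always has this meaning. Writing $\TT_N$ for the group of $N$-th roots of unity, we define the $N\times N$ matrix
\[
T^{(n)}_{h,\omega}:=\Biggl(\frac{h_n(\xi\overline\eta)}{N}\sqrt{\frac{\tomega(r_n\xi)}{\tomega(r_n\eta)}}\,\Biggr)_{\xi,\eta\in\TT_N}.
\]
The central result of the paper is as follows.

\begin{theorem}\label{T:main}
For any superharmonic weight $\omega$ and any formal power series $h$, these conditions are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $h$ is a Hadamard multiplier of $\cD_\omega$.
\item The matrices $T^{(n)}_{h,\omega}$ are uniformly bounded in operator norm.
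\item Convolution with $h_n$ is bounded on $L^2(\TT,\tomega(r_n\xi)\,dm(\xi))$, uniformly in $n$.
\end{enumerate}
Moreover, there is an absolute constant $C$ such that
\[
C^{-1}\sup_n\|T^{(n)}_{h,\omega}\|\le\|h\|_\omega\le C\sup_n\|T^{(n)}_{h,\omega}\|,
\]
and the same holds for the norms in {\normalfont(iii)}.
\end{theorem}

For a weight with finitely many strong singularities, the criterion becomes a smoothness condition on the coefficients, of the type introduced by H\"ormander \cite{Ho60}.

\begin{theorem}\label{T:explicit}
Let $F\subset\TT$ be finite and non-empty, and let $d$ be the number of rotations mapping $F$ onto itself. Let $\frac12<\gamma\le1$ and $\omega:=\sum_{a\in F}P_a^\gamma$. Then $h=\sum c_kz^k$ is a Hadamard multiplier of $\cD_\omega$ if and only if $(c_k)$ is bounded and
\begin{equation}\label{E:explicit}
\int_\TT|h_n(\theta)|^2\,|1-\theta^d|^{2\gamma}\,dm(\theta)=O(2^{n(1-2\gamma)}).
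\end{equation}
When $\gamma=1$, condition \eqref{E:explicit} may be replaced by
\begin{equation}\label{E:atomic}
\sum_{2^n\le k<2^{n+1}}|c_{k+d}-c_k|^2=O(2^{-n}).
\end{equation}
\end{theorem}

The case $\gamma=1$ covers all finitely supported measures on $\TT$, and for $F=\{1\}$ it gives \eqref{E:BDS} again. The role of rotational symmetry has a precedent in the work of Nikolski and Verbitsky \cite[\S5]{NV14} on Fourier multipliers of weighted $L^2(\TT)$.

\begin{corollary}\label{C:scale}
The spaces $\cM_{P_1^\gamma}$ decrease strictly as $\gamma$ increases in $(\frac12,1]$. For $\frac12<\gamma<1$, they lie strictly between $\cM_{P_1}$ and $\ell^\infty$.
\end{corollary}

Next we decide when each extreme occurs. Part~(i) below determines exactly the weights for which the Mashreghi--Ransford equivalence holds individually.

\begin{theorem}\label{T:extremes}
Let $\omega$ be a superharmonic weight with representing measure $\mu$.
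\begin{enumerate}[\normalfont(i)]
\item We have $\cM_\omega=\cM_{P_1}$ if and only if there is a non-empty finite set $F\subset\TT$ of atoms of $\mu$ such that
\begin{equation}\label{E:minimal}
\sup_{\theta\in\TT\setminus\{1\}}|1-\theta|^2\min_{a\in F}V_\mu(a\theta)<\infty.
\end{equation}
\item We have $\cM_\omega=\ell^\infty$ if and only if
\begin{equation}\label{E:maximal}
\sup\bigl\{\tomega(z)/\tomega(z'):z,z'\in\DD,\ |z|=|z'|\bigr\}<\infty.
\end{equation}
For harmonic $\omega$, this says that $\omega$ and $1/\omega$ are bounded.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $I:=\{e^{it}:\pi/6\le t\le\pi/3\}$. The measure $\delta_1+m|_I$ fails \eqref{E:minimal}, since its potential is infinite on $I$. However, $\delta_1+\delta_i+m|_I$ satisfies \eqref{E:minimal} with $F=\{1,i\}$, because $\theta$ and $i\theta$ both lie in its support only when $\theta=1$.
\end{remark}

One would like to replace the matrices of Theorem~\ref{T:main}, for every weight, by a size condition such as \eqref{E:BDS} or \eqref{E:explicit}. This is impossible, in the following sense. We give the set of positive harmonic functions the topology of locally uniform convergence.

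\begin{theorem}\label{T:generic}
There is a dense $G_\delta$ set of harmonic weights $\omega$, each having the following properties.
\begin{enumerate}[\normalfont(i)]
\item There is a linear map $A\mapsto h_A$, from all infinite matrices to power series, such that $h_A$ is a Hadamard multiplier of $\cD_\omega$ if and only if $A$ is bounded on $\ell^2$. In fact $C^{-1}\|A\|\le\|h_A\|_\omega\le C\|A\|$, with $C$ absolute.
\item $\cM_\omega$ is not isomorphic to a Banach lattice, nor to a complemented subspace of one.
\end{enumerate}
\end{theorem}

By (i), a test for multipliers of one such space would be a test for the boundedness of an arbitrary matrix. By (ii), no choice of linear coordinates turns $\cM_\omega$ into a Banach space of sequences or functions whose norm depends monotonically on their moduli.

Our last application concerns Taylor series. Their Fej\'er means converge in every $\cD_\omega$, whereas their partial sums may diverge \cite[Theorem~1.6]{MR19}. For a weight $w$ on $\TT$, let $[w]_{A_2}$ be the supremum of $m(I)^{-2}\int_Iw\,dm\int_Iw^{-1}\,dm$ over all arcs $I$.

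\begin{theorem}\label{T:Taylor}
Let $\omega$ be a superharmonic weight. The Taylor series of every $f\in\cD_\omega$ converges to $f$ in norm if and only if
\begin{equation}\label{E:A2}
\sup_{0<r<1}[\tomega(r\,\cdot)]_{A_2}<\infty.
\end{equation}
For harmonic $\omega$, this holds if and only if $d\mu=v\,dm$ with $[v]_{A_2}<\infty$.
\end{theorem}

Section~\ref{S:background} collects the facts about superharmonic weights that we need. The proofs occupy \S\S\ref{S:main}--\ref{S:Taylor}, and \S\ref{S:conclusion} lists some remaining problems.

\section{Background on superharmonic weights}\label{S:background}

The following facts are in \cite{Al93}; see also \cite{RS91} and \cite[\S2]{MR19}. The representing measure of $\omega$ is the unique finite positive measure $\mu$ on $\overline\DD$ with
\[
\omega(z)=\int_\DD\log\Bigl|\frac{1-\overline\zeta z}{\zeta-z}\Bigr|\frac{2\,d\mu(\zeta)}{1-|\zeta|^2}+\int_\TT P_\zeta(z)\,d\mu(\zeta).
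\]
If $\cD_\zeta$ denotes the Dirichlet integral belonging to $\mu=\delta_\zeta$, then
\begin{equation}\label{E:average}
\cD_\omega(f)=\int_{\overline\DD}\cD_\zeta(f)\,d\mu(\zeta).
\end{equation}
For $f$ holomorphic in a neighborhood of $\overline\DD$, the local Douglas formula states that
\begin{equation}\label{E:Douglas}
\cD_\zeta(f)=\|Q_\zeta f\|_{H^2}^2,\qquad\text{where }Q_\zeta f(z):=\frac{f(z)-f(\zeta)}{z-\zeta}.
\end{equation}
Polynomials are dense in $\cD_\omega$. We shall also use the estimate
\begin{equation}\label{E:Mikhlin}
\|h\|_\omega\le\sup_{k\ge1}|c_k|+2\sup_{k\ge2}k|c_k-c_{k-1}|,
\end{equation}
which is \eqref{E:MR} combined with \cite[Theorem~1.2\,(i)]{MR19}.

For $z\in\DD$, put $f_z(u):=u/(1-\overline zu)$. Then $f_z'(u)=(1-\overline zu)^{-2}$ and $Q_\zeta f_z(u)=(1-\overline z\zeta)^{-1}(1-\overline zu)^{-1}$. Hence
\begin{equation}\label{E:Berezin}
\tomega(z)=(1-|z|^2)^2\,\cD_\omega(f_z)=(1-|z|^2)V_\mu(z).
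\end{equation}
The triangle inequality gives $V_\mu\ge\mu(\overline\DD)/4$ and
\begin{equation}\label{E:Harnack}
V_\mu(z)\le\Bigl(1+\frac{|z-z'|}{1-|z|}\Bigr)^2V_\mu(z')\qquad(z\in\DD,\ z'\in\overline\DD).
\end{equation}
We work with the continuous positive functions
\[
w_n(\xi):=V_\mu(r_n\xi)=\int_{\overline\DD}\frac{d\mu(\zeta)}{|\xi-r_n\zeta|^2}\qquad(\xi\in\TT).
\]
By \eqref{E:Berezin}, $w_n$ is a constant multiple of $\tomega(r_n\,\cdot)$, so it may replace $\tomega(r_n\,\cdot)$ in Theorem~\ref{T:main}. By \eqref{E:Harnack}, $w_n\le4V_\mu$ on $\TT$.

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Localizing a multiplier to dyadic blocks is a classical device from the theory of Besov spaces (see \cite{Pe76}). The point here is to identify the norm on each block, uniformly over all superharmonic weights. In this section, $C$ denotes absolute constants.

The \emph{spectrum} of a polynomial is the set of indices of its non-zero coefficients. Let $\cP_n$ be the space of polynomials with spectrum in $[2^{n-1},2^{n+1}]$. Put $U_n:=W_{n-1}+W_n+W_{n+1}$, where $W_{-1}:=0$. Note that $\sum_nW_n=\sum_{k\ge1}z^k$, and that $U_n$ has spectrum in $(N/16,N)$. Also, $U_n*\varphi=\varphi$ for $\varphi\in\cP_n$, while $U_n*\varphi=0$ for $\varphi\in\cP_{n'}$ with $|n-n'|\ge3$.

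If $|\epsilon_n|\le1$ for all $n$, then the coefficients of $\sum\epsilon_nW_n$ satisfy $|c_k|\le1$ and $k|c_k-c_{k-1}|\le4$. Thus \eqref{E:Mikhlin} gives
\begin{equation}\label{E:signs}
\Bigl\|\sum_n\epsilon_nW_n\Bigr\|_\omega\le9.
\end{equation}

\begin{lemma}\label{L:LP}
\begin{enumerate}[\normalfont(i)]
\item If $f\in\cD_\omega$, then $\sum_n\cD_\omega(W_n*f)\le C\,\cD_\omega(f)$.
\item If $f_n\in\cP_n$ and $\sum_n\cD_\omega(f_n)<\infty$, then $\sum_nf_n$ converges in $\cD_\omega$, and $\cD_\omega(\sum_nf_n)\le C\sum_n\cD_\omega(f_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{E:signs}, $\cD_\omega(\sum\epsilon_nW_n*f)\le81\,\cD_\omega(f)$ for every finite sum with $\epsilon_n=\pm1$. Average over the signs.

(ii) By the Cauchy criterion, it is enough to prove the inequality for finite sums. We may also assume that the indices lie in one residue class modulo $3$. For any signs $\epsilon_n$, we then have
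\[
\sum f_n=\Bigl(\sum\epsilon_nU_n\Bigr)*\Bigl(\sum\epsilon_nf_n\Bigr),
\]
and \eqref{E:signs} applies to the first factor. Hence $\cD_\omega(\sum f_n)\le81\,\cD_\omega(\sum\epsilon_nf_n)$, and we average again.
\end{proof}

Now fix $n$. Let $\sigma$ be either $m$ or the uniform probability measure on a coset $\lambda\TT_N$, where $\lambda\in\TT$. In both cases $1,z,\dots,z^{N-1}$ are orthonormal in $L^2(\sigma)$. For $p\in L^2(\sigma)$ and a polynomial $\varphi$ of degree less than $N$, put
\[
\|p\|_{n,\sigma}^2:=\int|p|^2w_n\,d\sigma,\qquad(\varphi*p)(z):=\int\varphi(z\overline\eta)p(\eta)\,d\sigma(\eta).
\]
Thus $\varphi*p$ is the Hadamard product of $\varphi$ with $\sum_{k<N}\widehat p(k)z^k$, where $\widehat p(k):=\int p(\eta)\overline\eta^k\,d\sigma(\eta)$. The two meanings of $*$ agree when $p$ is a polynomial of degree less than $N$.

\begin{lemma}\label{L:block}
\begin{enumerate}[\normalfont(i)]
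\item If $q$ has spectrum in $(N/16,N)$, then $\|q\|_{n,\sigma}^2\le C\,\cD_\omega(q)$.
\item If $p\in L^2(\sigma)$, then $\cD_\omega(U_n*p)\le C\|p\|_{n,\sigma}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:average} and Fubini's theorem, we may assume that $\mu=\delta_\zeta$ with $\zeta\in\overline\DD$. Then $w_n(\xi)=|\xi-\rho|^{-2}$, where $\rho:=r_n\zeta$.

(i) Write $q=q(\zeta)+(z-\zeta)g$ with $g=\sum b_kz^k$. By \eqref{E:Douglas}, $\cD_\zeta(q)=\sum|b_k|^2=\int|g|^2\,d\sigma$. The coefficients of $q$ with index at most $N/16$ vanish, so $q(\zeta)=\zeta^{k+1}b_k$ for $0\le k\le N/16$. Therefore
\[
|q(\zeta)|^2\le16\,\cD_\zeta(q)/N.
\]
Since $|\rho|^N\le1/e$ and $(1-\overline\rho\xi)^{-1}=(1-\overline\rho^N\xi^N)^{-1}\sum_{k<N}(\overline\rho\xi)^k$, we have $\int w_n\,d\sigma\le3N$. Also $|\xi-\zeta|\le2|\xi-\rho|$ for $\xi\in\TT$. Hence
\[
\|q\|_{n,\sigma}^2\le2|q(\zeta)|^2\int w_n\,d\sigma+8\int|g|^2\,d\sigma\le104\,\cD_\zeta(q).
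\]

(ii) Define
\[
u(z):=\sum_{k=0}^{N-1}u_kz^k,\qquad u_k:=\int\frac{p(\eta)}{\eta-\rho}\,\overline\eta^k\,d\sigma(\eta).
\]
By Bessel's inequality, $\|u\|_{H^2}\le\|p\|_{n,\sigma}$. For $1\le k<N$ we have $u_{k-1}-\rho u_k=\widehat p(k)$. So the polynomial $q:=U_n*p$ equals $U_n*((z-\rho)u)$. Applying \eqref{E:signs} and \eqref{E:Douglas} at the point $\rho$, we get
\[
\cD_\rho(q)\le81\,\cD_\rho((z-\rho)u)=81\|u\|_{H^2}^2\le81\|p\|_{n,\sigma}^2.
\]
It remains to pass from $\rho$ to $\zeta$. On polynomials of degree less than $N$, we have $Q_\zeta=\sum_{j=1}^{N-1}\zeta^{j-1}Q_0^j$, where $Q_0$ is the backward shift. So $Q_\zeta$ has norm at most $N$ there, with respect to the $H^2$ norm. The identity
\[
Q_\zeta q=Q_\rho q+(\zeta-\rho)Q_\zeta Q_\rho q,
\]
together with $|\zeta-\rho|\le1/N$, yields $\cD_\zeta(q)\le4\,\cD_\rho(q)$.
\end{proof}

\begin{lemma}\label{L:blockmult}
Let $\varphi\in\cP_n$, and let $\kappa$ be the norm of $p\mapsto\varphi*p$ on $L^2(w_n\,d\sigma)$. Then $C^{-1}\kappa\le\|\varphi\|_\omega\le C\kappa$.
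\end{lemma}

\begin{proof}
Let $p\in L^2(\sigma)$. As $\varphi*p=\varphi*(U_n*p)$, Lemma~\ref{L:block} gives
\begin{equation}\label{E:chain}
\|\varphi*p\|_{n,\sigma}^2\le C\,\cD_\omega(\varphi*p)\le C\|\varphi\|_\omega^2\,\cD_\omega(U_n*p)\le C\|\varphi\|_\omega^2\|p\|_{n,\sigma}^2.
\end{equation}
Conversely, let $f\in\cD_\omega$ and $q:=U_n*f$. Then $\varphi*f=U_n*(\varphi*q)$, so Lemma~\ref{L:block} and \eqref{E:signs} give
\[
\cD_\omega(\varphi*f)\le C\|\varphi*q\|_{n,\sigma}^2\le C\kappa^2\|q\|_{n,\sigma}^2\le C\kappa^2\,\cD_\omega(q)\le C\kappa^2\,\cD_\omega(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $S:=\sup_n\|h_n\|_\omega$. We claim that
\begin{equation}\label{E:local}
S/9\le\|h\|_\omega\le CS.
\end{equation}
The first inequality follows from \eqref{E:signs}. For the second, suppose that $S<\infty$ and let $f\in\cD_\omega$. Up to a constant term, $h*f=\sum_nh_n*f$, and $h_n*f=h_n*(U_n*f)\in\cP_n$. By Lemma~\ref{L:LP}\,(i),
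\[
\sum_n\cD_\omega(h_n*f)\le S^2\sum_n\cD_\omega(U_n*f)\le CS^2\,\cD_\omega(f).
\]
Lemma~\ref{L:LP}\,(ii) now proves the claim.

Apply Lemma~\ref{L:blockmult} to $\varphi=h_n$. If $\sigma=m$, then $\kappa$ is the norm in (iii). If $\sigma$ is uniform on $\TT_N$, then the substitution $x=p\sqrt{w_n}$ shows that $\kappa=\|T^{(n)}_{h,\omega}\|$. The theorem thus follows from \eqref{E:local}.
\end{proof}

We record one upper and one lower bound for later use.

\begin{corollary}\label{C:tests}
\begin{enumerate}[\normalfont(i)]
\item Let $\varphi(z):=\sum_t\alpha_tW_n(\theta_tz)$ be a finite sum with $\theta_t\in\TT$, and let $Rp(\xi):=\sum_t\alpha_tp(\theta_t\xi)$. Then $\|\varphi\|_\omega\le C\|R\|$, where $R$ acts on $L^2(w_n\,dm)$.
\item For all $h$, all $n$ and all $\xi\in\TT$,
\[
\int_\TT\frac{|h_n(\theta)|^2}{w_n(\xi\overline\theta)}\,dm(\theta)\le\frac{CN\|h\|_\omega^2}{w_n(\xi)}.
\]
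\end{enumerate}
\end{corollary}

\begin{proof}
(i) We have $\varphi*p=R(W_n*p)$. By \eqref{E:signs} and Lemma~\ref{L:blockmult}, convolution with $W_n$ has norm at most $C$ on $L^2(w_n\,dm)$. Now apply Lemma~\ref{L:blockmult} to $\varphi$.

(ii) Let $p\in L^2(m)$ and $q:=h_n*p$. Apply Lemma~\ref{L:block}\,(i) on the coset $\xi\TT_N$, and then \eqref{E:chain} with $\sigma=m$. This gives
\[
N^{-1}|q(\xi)|^2w_n(\xi)\le C\,\cD_\omega(q)\le C\|h\|_\omega^2\|p\|_{n,m}^2.
\]
The integral in (ii) is the squared norm of the functional $p\mapsto q(\xi)$ on $L^2(w_n\,dm)$.
\end{proof}

\section{Proofs of Theorem~\ref{T:explicit} and Corollary~\ref{C:scale}}\label{S:explicit}

In this section, constants may depend on $F$ and $\gamma$, but not on $n$.

\begin{proof}[Proof of Theorem~\ref{T:explicit}]
The weight is superharmonic because $x\mapsto x^\gamma$ is concave. With $\phi_z(u):=(z-u)/(1-\overline zu)$, we have $\tomega(z)=\int_\DD\omega\circ\phi_z\,dA$ and $P_a\circ\phi_z=P_a(z)P_{\phi_z(a)}$. Hence $\tomega$ is a constant multiple of $\omega$.

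For a finite set $E\subset\TT$, put $\Delta_E(\xi):=1+N\dist(\xi,E)$. Since $P_a(r_n\xi)\asymp N(1+N|\xi-a|)^{-2}$, we have $w_n\asymp N^{1+\gamma}\Delta_F^{-2\gamma}$. The rotations preserving $F$ form the group $G$ of $d$-th roots of unity. We need two inequalities, valid for all $\xi,\eta,\theta\in\TT$:
\begin{equation}\label{E:geometry}
\Delta_F(\eta)\le\Delta_F(\xi)+\Delta_G(\xi\overline\eta),\qquad\Delta_G(\theta)\le C\max_{a\in F}\Delta_F(a\overline\theta).
\end{equation}
The first holds because $a\overline g\in F$ whenever $a\in F$ and $g\in G$. For the second, observe that the continuous function $\max_{a\in F}\dist(a\overline\theta,F)$ vanishes only on $G$, and equals $\dist(\theta,G)$ near $G$.

We claim that $h$ is a multiplier if and only if the numbers
\begin{equation}\label{E:Hn}
H_n:=\frac1N\int_\TT|h_n|^2\Delta_G^{2\gamma}\,dm
\end{equation}
are bounded. For necessity, apply Corollary~\ref{C:tests}\,(ii) at each $\xi=a\in F$, add the results, and use the second inequality in \eqref{E:geometry}.

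For sufficiency, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:CS}
|(h_n*p)(\xi)|^2\le NH_n\int_\TT|p(\eta)|^2\Delta_G(\xi\overline\eta)^{-2\gamma}\,dm(\eta).
\end{equation}
By \eqref{E:geometry}, one of $\Delta_F(\xi)$ and $\Delta_G(\xi\overline\eta)$ is at least $\Delta_F(\eta)/2$. As $2\gamma>1$, it follows that
\[
\int_\TT\frac{dm(\xi)}{\Delta_F(\xi)^{2\gamma}\Delta_G(\xi\overline\eta)^{2\gamma}}\le\frac{4}{\Delta_F(\eta)^{2\gamma}}\int_\TT\bigl(\Delta_F^{-2\gamma}+\Delta_G^{-2\gamma}\bigr)\,dm\le\frac{C}{N\Delta_F(\eta)^{2\gamma}}.
\]
Integrating \eqref{E:CS} against $w_n\,dm$, we obtain $\|h_n*p\|_{n,m}^2\le CH_n\|p\|_{n,m}^2$. Theorem~\ref{T:main} now gives the claim.

Multipliers have bounded coefficients, and bounded coefficients imply that $\int|h_n|^2\,dm=O(N)$. Since $\Delta_G(\theta)^{2\gamma}\asymp1+N^{2\gamma}|1-\theta^d|^{2\gamma}$, the claim is equivalent to the first assertion of the theorem.

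Finally, let $\gamma=1$ and let $(c_k)$ be bounded. The coefficient of $z^{k+d}$ in $(1-z^d)h_n$ differs from $\psi(k/2^n)(c_{k+d}-c_k)$ by $O(2^{-n})$, and the difference vanishes for all but $O(2^n)$ values of $k$. By Parseval's identity, \eqref{E:explicit} is therefore equivalent to
\[
\sum_k\psi(k/2^n)^2|c_{k+d}-c_k|^2=O(2^{-n}).
\]
This is equivalent to \eqref{E:atomic}, since $\psi(x)^2+\psi(x/2)^2\ge\frac12$ on $[1,2]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:scale}]
The numbers \eqref{E:Hn} increase with $\gamma$, so the spaces decrease. For strictness, take $c_k:=(-1)^kk^{-\beta}$ with $\beta>0$, and put $g_n(z):=h_n(-z)$. From the coefficients, $\|g_n\|_{H^2}^2\asymp2^{n(1-2\beta)}$ and $\|(1-z)g_n\|_{H^2}=O(2^{-n})\|g_n\|_{H^2}$. So, for large $n$, at least half of $\int|h_n|^2\,dm$ comes from the left half of $\TT$. Hence the integral in \eqref{E:explicit}, with $d=1$, is comparable to $2^{n(1-2\beta)}$. Thus $h\in\cM_{P_1^\gamma}$ if and only if $\beta\ge\gamma$, which proves both assertions.
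\end{proof}

\section{Proof of Theorem~\ref{T:extremes}}\label{S:extremes}

\begin{proof}[Proof that \eqref{E:minimal} implies $\cM_\omega=\cM_{P_1}$]
Let $h\in\cM_\omega$ and $a\in F$. We have $w_n(a)\ge\mu(\{a\})N^2$ and $w_n\le4V_\mu$. So Corollary~\ref{C:tests}\,(ii) gives
\[
\int_\TT\frac{|h_n(\theta)|^2}{V_\mu(a\overline\theta)}\,dm(\theta)\le\frac{C\|h\|_\omega^2}{\mu(\{a\})N}.
\]
Summing over $a\in F$ and using \eqref{E:minimal}, we get $\int|h_n(\theta)|^2|1-\theta|^2\,dm(\theta)=O(2^{-n})$. By Theorem~\ref{T:explicit}, $h\in\cM_{P_1}$. The reverse inclusion is \eqref{E:MR}.
\end{proof}

\begin{proof}[Proof that $\cM_\omega=\cM_{P_1}$ implies \eqref{E:minimal}]
If the two spaces coincide, then the open mapping theorem gives a constant $K$ with $\|T_h\|\le K\|h\|_\omega$ for all polynomials $h$. Suppose that \eqref{E:minimal} fails for every $F$. Given an integer $\ell\ge1$, we shall construct polynomials $\varphi_n$ such that
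\begin{equation}\label{E:goal}
\limsup_{n\to\infty}\|\varphi_n\|_\omega\le C\qquad\text{and}\qquad\liminf_{n\to\infty}\|T_{\varphi_n}\|^2\ge\frac{\ell}{256},
\end{equation}
with $C$ absolute. For large $\ell$, this is a contradiction.

\emph{Construction.} Put $F_0:=\emptyset$. Suppose that $1\le t\le\ell$ and that a finite set $F_{t-1}\subset\TT$ of atoms has been chosen. As \eqref{E:minimal} fails, there is $\theta_t\in\TT\setminus\{1\}$ with
\[
|1-\theta_t|^2V_\mu(a\theta_t)\ge\ell^2\mu(\overline\DD)\qquad(a\in F_{t-1}).
\]
(If $F_{t-1}$ is empty, any $\theta_t\ne1$ will do.) Let $F_t$ be the union of $F_{t-1}$ and the finite set of $a\in\TT$ with $\mu(\{a\})>|1-\theta_t|^2\mu(\overline\DD)/(4\ell^2)$. Let $\mu_t$ be the restriction of $\mu$ to $F_t\setminus F_{t-1}$, and put $\mu_0:=\mu-\sum_{t=1}^\ell\mu_t$. Then
\begin{equation}\label{E:small}
(\mu-\mu_t)(\{a\})\le\ell^{-2}|1-\theta_t|^2V_\mu(a\theta_t)\qquad(a\in\TT,\ 1\le t\le\ell).
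\end{equation}
Indeed, for $a\in F_{t-1}$ this follows from the choice of $\theta_t$, and for $a\notin F_t$ from the bound $V_\mu\ge\mu(\overline\DD)/4$. For all other $a$, the left side is zero. Define
\[
\varphi_n(z):=\sum_{t=1}^\ell\alpha_tW_n(\theta_tz),\qquad\alpha_t:=\frac1{N(1-\overline\theta_t)}.
\]

\emph{Upper bound.} Let $R_tp(\xi):=\alpha_tp(\theta_t\xi)$, $R_0:=0$ and $R:=\sum_tR_t$. For $0\le s\le\ell$,
\[
|Rp(\xi)|^2\le2|R_sp(\xi)|^2+2\ell\sum_{t\ne s}|R_tp(\xi)|^2.
\]
Multiply by $V_{\mu_s}(r_n\xi)$, sum over $s$, and integrate. With $\nu_t:=2\mu_t+2\ell(\mu-\mu_t)$, we find that the norm of $R$ on $L^2(w_n\,dm)$ satisfies
\[
\|R\|^2\le\max_{\eta\in\TT}\frac1{V_\mu(r_n\eta)}\sum_{t=1}^\ell\frac{(1-r_n)^2\,V_{\nu_t}(r_n\overline\theta_t\eta)}{|1-\theta_t|^2}=:\Lambda_n.
\]
Let the maximum be attained at $\eta_n$. Pass to a subsequence along which $\Lambda_n$ tends to its upper limit and $\eta_n\to\eta$. Fatou's lemma gives $\liminf V_\mu(r_n\eta_n)\ge V_\mu(\eta)$. The functions $\zeta\mapsto(1-r_n)^2|1-\overline\zeta r_n\overline\theta_t\eta_n|^{-2}$ are bounded by $1$, and they tend to $0$ except possibly at $a_t:=\overline\theta_t\eta$. Consequently
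\[
\limsup_{n\to\infty}\Lambda_n\le\frac1{V_\mu(\eta)}\sum_{t=1}^\ell\frac{2\mu_t(\{a_t\})+2\ell(\mu-\mu_t)(\{a_t\})}{|1-\theta_t|^2},
\]
where the right side is $0$ if $V_\mu(\eta)=\infty$. Since $|1-\theta_t|=|\eta-a_t|$, we have
\[
\sum_{t=1}^\ell\frac{\mu_t(\{a_t\})}{|1-\theta_t|^2}\le\sum_{t=1}^\ell V_{\mu_t}(\eta)\le V_\mu(\eta).
\]
Using \eqref{E:small} for the remaining terms, we get $\limsup\Lambda_n\le2+2=4$. Corollary~\ref{C:tests}\,(i) now gives the first half of \eqref{E:goal}.

\emph{Lower bound.} Let $c_k$ be the coefficients of $\varphi_n$. They vanish for $k\le2^{n-1}$, so each of the first $2^{n-1}$ rows of $T_{\varphi_n}$ equals $(c_k-c_{k-1})_{k\ge1}$. Hence $\|T_{\varphi_n}\|^2\ge2^{n-1}\sum_k|c_k-c_{k-1}|^2$. By the choice of $\alpha_t$,
\[
c_k-c_{k-1}=\frac{\psi(k/2^n)}N\sum_{t=1}^\ell\theta_t^k+O(N^{-2}),
\]
uniformly in $k$. For the $2^{n-1}$ indices with $2^n\le k<3\cdot2^{n-1}$, we have $\psi(k/2^n)\ge\frac12$. The mean of $|\sum_t\theta_t^k|^2$ over these indices tends to $\#\{(s,t):\theta_s=\theta_t\}$, which is at least $\ell$. As $2^{n-1}=N/8$, the second half of \eqref{E:goal} follows.
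\end{proof}

\begin{proof}[Proof of part {\normalfont(ii)}]
Under \eqref{E:maximal}, each $w_n$ is comparable to a constant, uniformly in $n$. By Parseval's identity, every bounded sequence then satisfies Theorem~\ref{T:main}\,(iii).

Conversely, if $\cM_\omega=\ell^\infty$, then $\|h\|_\omega\le K\sup|c_k|$ for some $K$, by the open mapping theorem. Take $c_k=\theta^k$ with $\theta\in\TT$. Then $h*f_z=\theta f_{z\overline\theta}$, and \eqref{E:Berezin} gives $\tomega(z\overline\theta)\le K^2\tomega(z)$, which is \eqref{E:maximal}. The last assertion holds because a harmonic $\omega$ has mean $\omega(0)$ on every circle $|z|=r$.
\end{proof}

\section{Proof of Theorem~\ref{T:generic}}\label{S:generic}

Let $\MM_\ell$ be the space of $\ell\times\ell$ matrices with the operator norm. The main step is to encode $\MM_\ell$ in a single dyadic block.

\begin{lemma}\label{L:encode}
For each $\ell\ge1$, there is a dense open set $O_\ell$ of harmonic weights with the following property. If $\omega\in O_\ell$, then there are $n\ge\ell$ and linear maps $\Phi:\MM_\ell\to\cP_n$ and $\Psi:\cM_\omega\to\MM_\ell$ such that $\Psi h$ depends only on $h_n$, and
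\[
\|\Phi A\|_\omega\le C\|A\|,\qquad\|\Psi h\|\le C\|h\|_\omega,\qquad\|(\Psi\Phi)^{-1}\|\le16.
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $\lambda$ be a root of unity whose order is a power of $2$ exceeding $\ell^2+\ell$. For $1\le j,k\le\ell$, put
\[
\xi_j:=\lambda^{j\ell},\qquad\eta_k:=\lambda^{-k},\qquad\theta_{jk}:=\xi_j\overline\eta_k.
\]
The $\ell^2$ points $\theta_{jk}$ are distinct, and none equals $1$. Let $J$ be an open arc about $1$, so short that its rotations by distinct powers of $\lambda$ are disjoint. Put $E:=\bigcup_j\xi_jJ$ and $E':=\bigcup_k\eta_kJ$.

Let $v_0$ be a positive continuous function on $\TT$. Fix $K$ with $K^{-1}\le v_0\le K$, and put $L:=K\ell^4$. Choose a continuous function $v$, equal to $v_0$ off $E\cup E'$, such that
\[
K^{-1}\le v\le L\text{ on }E,\qquad L^{-1}\le v\le K\text{ on }E',\qquad v(\xi_j)=L,\qquad v(\eta_k)=L^{-1}.
\]

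For $A\in\MM_\ell$, let $R_Ap(\xi):=\sum_{j,k}A_{jk}\,p(\overline\theta_{jk}\xi)$. We claim that
\begin{equation}\label{E:RA}
\|R_A\|\le2L\|A\|\qquad\text{on }L^2(v\,dm).
\end{equation}
Because the $\theta_{jk}$ are distinct,
\[
R_A(1_{E'}p)(\xi_jt)=\sum_kA_{jk}\,p(\eta_kt)\qquad(t\in J).
\]
So $1_ER_A1_{E'}$ has norm at most $\|A\|$ on $L^2(m)$, and hence at most $L\|A\|$ on $L^2(v\,dm)$. The remainder $R_A-1_ER_A1_{E'}$ is the sum of the $\ell^2$ operators
\[
p\mapsto A_{jk}\,\chi_{jk}(\xi)\,p(\overline\theta_{jk}\xi),
\]
where $\chi_{jk}$ is the indicator of the set on which $\xi\notin E$ or $\overline\theta_{jk}\xi\notin E'$. On that set, $v(\xi)\le KL\,v(\overline\theta_{jk}\xi)$. So the remainder has norm at most $\ell^2\sqrt{KL}\,\|A\|=L\|A\|$. This proves \eqref{E:RA}.

Define
\[
(\Phi A)(z):=\frac1L\sum_{j,k}A_{jk}W_n(\overline\theta_{jk}z),\qquad\Psi h:=\frac LN\bigl(h_n(\theta_{jk})\bigr)_{j,k}.
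\]
As $n\to\infty$, the quantity $N^{-1}(W_n*W_n)(\theta)$ tends to $\frac14\int\psi^2=\frac18$ if $\theta=1$. Summation by parts shows that it tends to $0$ for all other $\theta\in\TT$. Hence $\Psi\Phi$ tends to $\frac18$ times the identity. For all sufficiently large $n$, we therefore have
\begin{equation}\label{E:nlarge}
n\ge\ell,\qquad\lambda\in\TT_N,\qquad\|(\Psi\Phi)^{-1}\|\le16.
\end{equation}

Let $n$ satisfy \eqref{E:nlarge}, and let $\omega$ be a harmonic weight such that
\begin{equation}\label{E:open}
\tfrac12v(\xi)<\omega(r_n\xi)<2v(\xi)\qquad(\xi\in\TT).
\end{equation}
Then \eqref{E:RA} and Corollary~\ref{C:tests}\,(i) give $\|\Phi A\|_\omega\le C\|A\|$. The submatrix of $T^{(n)}_{h,\omega}$ with rows $\xi_j$ and columns $\eta_k$ is obtained by multiplying $\Psi h$ on both sides by diagonal matrices with entries in $[2^{-1/2},2^{1/2}]$. So $\|\Psi h\|\le2\|T^{(n)}_{h,\omega}\|\le C\|h\|_\omega$, by Theorem~\ref{T:main}.

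Let $O_\ell$ be the set of harmonic weights that satisfy \eqref{E:open} for some $v$ and $n$ as above. This set is open. It contains the Poisson integral of every such $v$, since that integral satisfies \eqref{E:open} for all large $n$. By shrinking $J$, we can make $v$ arbitrarily close to $v_0$ in $L^1(m)$, so the Poisson integral of $v_0$ lies in the closure of $O_\ell$. Finally, every harmonic weight is the limit of its dilates, which are Poisson integrals of positive continuous functions. Thus $O_\ell$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:generic}]
The harmonic weights form an open subset of the complete metric space of non-negative harmonic functions. By Baire's theorem, $\bigcap_\ell O_\ell$ is a dense $G_\delta$. Fix $\omega$ in this set, and let $n_\ell,\Phi_\ell,\Psi_\ell$ be given by Lemma~\ref{L:encode}.

(i) Since $n_\ell\to\infty$, there is an infinite set $X$ of indices $\ell$ whose $n_\ell$ differ pairwise by at least $3$. For an infinite matrix $A$, let $A^{(\ell)}$ be its upper left $\ell\times\ell$ corner, and put
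\[
h_A:=\sum_{\ell\in X}\Phi_\ell A^{(\ell)}.
\]
The spectrum of each $W_n$ meets that of at most one summand. So \eqref{E:local} gives $\|h_A\|_\omega\le C\sup_\ell\|A^{(\ell)}\|=C\|A\|$. Conversely, if $h_A\in\cM_\omega$ and $\ell\in X$, then $\Psi_\ell h_A=\Psi_\ell\Phi_\ell A^{(\ell)}$. Hence $\|A^{(\ell)}\|\le C\|h_A\|_\omega$, and we let $\ell\to\infty$.

(ii) Gordon and Lewis \cite{GL74} proved that the local unconditional constants of $\MM_\ell$ tend to infinity, and every Banach lattice has local unconditional structure (see \cite[Chapter~17]{DJT95}). Thus, if $Y$ is a Banach lattice and the identity of $\MM_\ell$ factors as $\beta_\ell\alpha_\ell$ with $\alpha_\ell:\MM_\ell\to Y$ and $\beta_\ell:Y\to\MM_\ell$, then $\|\alpha_\ell\|\|\beta_\ell\|\to\infty$.

On the other hand, $\Phi_\ell$ and $(\Psi_\ell\Phi_\ell)^{-1}\Psi_\ell$ factor these identities through $\cM_\omega$ with uniformly bounded norms. So $\cM_\omega$ cannot be isomorphic to a complemented subspace of $Y$.
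\end{proof}

\section{Proof of Theorem~\ref{T:Taylor}}\label{S:Taylor}

We use the theorems of Helson--Szeg\H o and Hunt--Muckenhoupt--Wheeden (see \cite{HMW73} and \cite[Chapters IV and VI]{Ga07}), in the following form. Let $\nu$ be a non-zero finite positive measure on $\TT$. The Riesz projection $\Pi$ is bounded on the trigonometric polynomials in $L^2(\nu)$ if and only if $d\nu=v\,dm$ with $[v]_{A_2}<\infty$. Each of $\|\Pi\|$ and $[v]_{A_2}$ is bounded in terms of the other.

\begin{proof}[Proof of Theorem~\ref{T:Taylor}]
Let $D_j:=1+z+\dots+z^j$. By the uniform boundedness principle and the density of polynomials, all Taylor series converge in $\cD_\omega$ if and only if $\sup_j\|D_j\|_\omega<\infty$. By \eqref{E:Berezin} and \eqref{E:Harnack}, condition \eqref{E:A2} is equivalent to $\sup_n[w_n]_{A_2}<\infty$.

Suppose that $\sup_n[w_n]_{A_2}<\infty$. Convolution with $D_j$ is the operator $p\mapsto\Pi p-\xi^{j+1}\Pi(\overline\xi^{j+1}p)$, so it is bounded on $L^2(w_n\,dm)$, uniformly in $j$ and $n$. Convolution with $W_n$ is also uniformly bounded there. By Theorem~\ref{T:main}\,(iii), $\sup_j\|D_j\|_\omega<\infty$.

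Conversely, suppose that $\sup_j\|D_j\|_\omega<\infty$. For $1\le l\le2^n$, the polynomial
\[
z^{2^n}D_{l-1}=D_{2^n+l-1}-D_{2^n-1}
\]
belongs to $\cP_n$. By Lemma~\ref{L:blockmult}, convolution with it has norm at most $K$ on $L^2(w_n\,dm)$, where $K$ is independent of $l$ and $n$. Conjugating by multiplication by $\xi^{2^n}$, we get the same bound for $D_{l-1}$.

Let $I$ be an arc of length $|I|=2\pi m(I)\ge2^{-n}$, and take $l:=\lceil1/|I|\rceil$. Then $(l-1)|I|<1$, so $\operatorname{Re}D_{l-1}(\xi\overline\eta)\ge l/2\ge1/(2|I|)$ for $\xi,\eta\in I$. Testing on $p=1_I/w_n$ gives
\[
\frac1{4|I|^2}\Bigl(\int_Iw_n^{-1}\,dm\Bigr)^2\int_Iw_n\,dm\le K^2\int_Iw_n^{-1}\,dm,
\]
which is the $A_2$ bound for $I$. On shorter arcs, $w_n$ varies by a factor of at most $25$, by \eqref{E:Harnack}. Hence $\sup_n[w_n]_{A_2}<\infty$.

Finally, let $\omega$ be harmonic. The measures $\omega(r\,\cdot)\,dm$ are averages of rotations of $\mu$, and they tend weak* to $\mu$ as $r\to1$. Since $\Pi$ commutes with rotations, it is uniformly bounded with respect to these measures if and only if it is bounded with respect to $\mu$. This proves the last assertion.
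\end{proof}

\section{Concluding remarks and questions}\label{S:conclusion}

(1) The argument of \S\ref{S:main} does not require the source and target weights to be the same. So $h*\cD_{\omega_1}\subset\cD_{\omega_2}$ if and only if the matrices with entries
\[
N^{-1}h_n(\xi\overline\eta)\bigl(\tomega_2(r_n\xi)/\tomega_1(r_n\eta)\bigr)^{1/2}\qquad(\xi,\eta\in\TT_N)
\]
are uniformly bounded.

\medskip
(2) Theorem~\ref{T:main} applies to $P_1^\gamma$ for $0<\gamma\le\frac12$, but the proof of Theorem~\ref{T:explicit} does not, because $\int\Delta_G^{-2\gamma}\,dm$ is then no longer $O(1/N)$. The results of \cite{NV14} suggest that the explicit criterion in this range involves capacities.

\medskip
(3) The spaces $\cM_\omega$ of Theorem~\ref{T:explicit} and Theorem~\ref{T:extremes} are described by size conditions, while those of Theorem~\ref{T:generic} cannot be. For which weights is $\cM_\omega$ isomorphic to a complemented subspace of a Banach lattice?

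\end{document}
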